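\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Simple counterexamples to the Hanani--Tutte theorem on the surfaces of genus $4$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulek and Kyn\v{c}l found a graph of genus $5$ that can be drawn on the orientable surface of genus $4$ so that every two independent edges cross evenly. We give a short, self-contained proof of their theorem, using a $6\times 16$ cylindrical grid with twelve chords. Deleting two of the chords shows that the strong Hanani--Tutte theorem fails already on the orientable surface of genus $3$.
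\end{abstract}

%==============================================================================
\section{Introduction}
\label{section_intro}

A drawing of a graph is \emph{independently even} if any two edges with no common vertex cross an even number of times. In the plane, only planar graphs have such drawings.

\begin{theorem}[The strong Hanani--Tutte theorem~\cite{Ha34,Tu70}]
Every graph with an independently even drawing in the plane is planar.
\end{theorem}

If adjacent edges are also required to cross evenly, the corresponding statement, called the weak Hanani--Tutte theorem, holds on all surfaces~\cite{CN00,PSS09_surfaces}. The strong version was extended to the projective plane by Pelsmajer, Schaefer and Stasi~\cite{PSS09_pp} and to the torus by Fulek, Pelsmajer and Schaefer~\cite{FPS21}. Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} conjectured that it holds on the orientable surface $M_g$ of every genus $g$. Fulek and Kyn\v{c}l refuted the conjecture.

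\begin{theorem}[{\cite{FK19_genus4}}]
\label{theorem_genus4}
Some graph of genus $5$ has an independently even drawing on $M_4$.
\end{theorem}

Their proof starts from a particular drawing of $K_{3,4}$ on the torus and glues it to a sufficiently large grid with four holes. To bound the genus of the resulting graph, they apply the grid embedding lemma of Geelen, Richter and Salazar~\cite{GRS04}, route sixteen paths through the grid to obtain an embedding of $K_{4,5}$ with prescribed rotations, and count its faces.

%------------------------------------------------------------------------------
\subsection{Our results}

We prove Theorem~\ref{theorem_genus4} with a graph on $96$ vertices. The drawing comes from the fact that three $3\times 3$ matrices have the same column sums. The bound on the genus comes from two Euler characteristic counts. We need no special drawing of $K_{3,4}$, no grid embedding lemma and no routing of paths.

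A few additional lines lower the genus of the surface.

\begin{theorem}
\label{theorem_genus3}
Some graph of genus $4$ has an independently even drawing on $M_3$.
\end{theorem}

The case of $M_3$ is listed as open in~\cite{FPS21}, and we know of no earlier solution.

Several ingredients are borrowed. The periodic pattern of our chords and the face count in Claim~\ref{claim_no_embedding} are adapted from the treatment of $K_{4,5}$ in~\cite{FK19_genus4}. Lemma~\ref{lemma_rank}, which turns a matrix of small rank into a drawing, is due to Fulek and Kyn\v{c}l~\cite{FK19_rank}, who built on~\cite{SS13}. We include a proof, along the lines of the one given by Bikeev~\cite{Bi20}. Looking for a well-behaved cycle among many concentric ones is a standard device in the theory of graph minors; see for example~\cite{Th97}.

Section~\ref{section_notation} fixes the notation, and Section~\ref{section_proofs} contains the proofs of both theorems. Higher genus is treated in Section~\ref{section_consequences}, and Section~\ref{section_questions} lists what remains open.

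%==============================================================================
\section{Notation}
\label{section_notation}

Our terminology follows Mohar and Thomassen~\cite{MT01}. Graphs are finite and simple. In a \emph{drawing}, edges are simple curves that pass through no vertices. Apart from common endpoints, they meet only in finitely many proper crossings, each involving two edges. An \emph{embedding} is a drawing with no crossings. The \emph{genus} of a graph is the least $g$ for which it has an embedding on $M_g$, and its \emph{$\mathbb{Z}_2$-genus} is the least $g$ for which it has an independently even drawing on $M_g$.

Let $F$ be a connected graph embedded on an oriented surface $M_g$. A \emph{facial walk} is a closed walk that takes the leftmost turn at every vertex, so that it keeps a face on its left. Each edge is traversed exactly once in each direction by the facial walks. If $F$ has $v$ vertices, $e$ edges and $f$ facial walks, then Euler's formula gives
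\begin{equation}
\label{eq_euler}
v-e+f\ \ge\ \chi(M_g)=2-2g,
\end{equation}
whether or not the faces are discs.

All matrices are over $\mathbb{Z}_2$. A matrix is \emph{alternate} if it is symmetric and has zero diagonal.

%==============================================================================
\section{Counterexamples}
\label{section_proofs}

%------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{theorem_genus4}}

\paragraph{A construction of the graph $L$.}
The vertices of $L$ are the pairs $(k,p)$ with $0\le k\le 5$ and $1\le p\le 16$. We call $p$ the \emph{position} of $(k,p)$. The edges are of three kinds; see Figure~\ref{figure_L}.
\begin{itemize}
\item For $0\le k\le 5$, the \emph{ring} $C_k$ is the cycle $(k,1),(k,2),\dots,(k,16)$.
\item For $1\le k\le 5$, the sixteen \emph{spokes of $C_k$} join $(k,p)$ to $(k-1,p)$.
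\item For $1\le i\le 4$ and $1\le a\le 3$, the \emph{chord} $c_{i,a}$ joins $(0,i)$ to $(0,i+4a)$.
\end{itemize}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\foreach \r in {2,2.25,2.5,2.75,3,3.25} {\draw[gray] (0,0) circle (\r);}
\foreach \p in {1,...,16} {
  \draw[gray] ({22.5*\p}:2) -- ({22.5*\p}:3.25);
  \node at ({22.5*\p}:3.6) {\scriptsize $\p$};
}
\foreach \i/\col in {1/black,2/red,3/blue,4/orange} {
  \foreach \a in {1,2,3} {
    \draw[thick,draw=\col] ({22.5*\i}:2) to[bend left=8] ({22.5*\i+90*\a}:2);
  }
}
\foreach \r in {2,2.25,2.5,2.75,3,3.25} {
  \foreach \p in {1,...,16} {\fill ({22.5*\p}:\r) circle (0.04);}
}
\end{tikzpicture}
\end{center}
\caption{The graph $L$. The innermost ring is $C_0$, and the labels are the positions.}
\label{figure_L}
\end{figure}

\paragraph{Drawings from matrices.}
The following lemma says that one handle pays for two units of rank.

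\begin{lemma}[{\cite[Proposition 10]{FK19_rank}}]
\label{lemma_rank}
Let a graph $G$ be drawn in the plane so that all crossings are between edges of a set $X$. Let $A$ be an alternate matrix indexed by $X$ such that, for all independent $c,d\in X$, the entry $A_{cd}$ is the parity of the number of crossings of $c$ and $d$. If $\rank A\le 2g+1$, then $G$ has an independently even drawing on $M_g$.
\end{lemma}

\begin{proof}
If $A\neq 0$, choose $c,d$ with $A_{cd}=1$, and let $x$ and $y$ be the columns of $A$ indexed by $c$ and $d$. The matrix $A'=A+xy^\top+yx^\top$ is alternate, its columns lie in the column space of $A$, and they all vanish in the coordinates $c$ and $d$. In these two coordinates $x$ and $y$ read $(0,1)$ and $(1,0)$, so $\rank A'\le\rank A-2$. This step can be repeated at most $g$ times. Hence, allowing zero vectors, we can write
\[
A=\sum_{t=1}^{g}\bigl(x_ty_t^\top+y_tx_t^\top\bigr).
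\]

Regard the drawing as lying on the sphere, and attach $g$ handles away from it. On the $t$th handle take two simple closed curves $\alpha_t$ and $\beta_t$ that cross once. Give each edge $c\in X$ its own parallel copy of $\alpha_t$ if $(x_t)_c=1$, and its own parallel copy of $\beta_t$ if $(y_t)_c=1$. Modulo $2$, the curves given to $c$ cross those given to another edge $d$ exactly $A_{cd}$ times.

Now splice each closed curve into its edge, using the two sides of a thin band that avoids the vertices. Any curve passing across the band crosses both sides, so splicing adds crossings only in pairs. Thus the crossing parity of $c,d\in X$ has changed by $A_{cd}$, and no other parity has changed. All independent pairs now cross evenly. Finally, remove each self-crossing of an edge by reconnecting the four ends locally so that the edge remains a single curve. This does not affect crossings of distinct edges.
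\end{proof}

\begin{claim}
\label{claim_drawing}
The graph $L$ has an independently even drawing on $M_4$.
\end{claim}

\begin{proof}
Draw $L$ in the plane as in Figure~\ref{figure_L}, so that only chords cross, and two chords cross once if their ends alternate on $C_0$ and do not cross otherwise. Chords with the same first index are adjacent. For $i<j$, the chords $c_{i,a}$ and $c_{j,b}$ cross if and only if $i+4a<j+4b$, that is, if and only if $a\le b$. With the chords in lexicographic order, we can therefore use the alternate matrix
\[
A=\begin{pmatrix}
S&U&U&U\\
U^\top&S&U&U\\
U^\top&U^\top&S&U\\
U^\top&U^\top&U^\top&S
\end{pmatrix},
\quad\text{where}\quad
U=\begin{pmatrix}1&1&1\\0&1&1\\0&0&1\end{pmatrix},
\quad
S=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix}.
\]
In each of $U$, $U^\top$ and $S$, the three rows add up to $(1,0,1)$. So if $r_{i,a}$ denotes the row of $A$ indexed by $c_{i,a}$, then the vector
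\begin{equation}
\label{eq_rows}
s=r_{i,1}+r_{i,2}+r_{i,3}
\end{equation}
does not depend on $i$. The row space of $A$ is thus spanned by $s$ and the eight rows $r_{i,1},r_{i,2}$. Hence $\rank A\le 9$, and Lemma~\ref{lemma_rank} applies with $g=4$.
\end{proof}

\paragraph{The graph $L$ has no embedding on $M_4$.}
On an orientable surface, an embedded ring locally has two sides, and each of its spokes leaves it on one of them.

\begin{claim}
\label{claim_ring}
In every embedding of $L$ on $M_g$ with $g\le 4$, one of the rings $C_1,\dots,C_5$ has all its spokes on the same side.
\end{claim}

\begin{proof}
Suppose not, and cut the surface along $C_1,\dots,C_5$. Each of the two copies of $C_k$ is then joined by a spoke to a copy of $C_{k-1}$, or to $C_0$ if $k=1$. By induction on $k$, all ten copies lie in the same component as $C_0$, so the cut surface is connected. Capping its ten boundary circles with discs gives a connected closed surface of Euler characteristic $2-2g+10>2$, which is impossible.
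\end{proof}

\begin{claim}
\label{claim_no_embedding}
The graph $L$ has no embedding on $M_4$.
\end{claim}

\begin{proof}
Suppose it has one, and let $C=C_k$ be a ring given by Claim~\ref{claim_ring}. For $1\le i\le 4$, let $T_i$ be the tree formed by the three chords $c_{i,a}$ and the four paths $(0,p),(1,p),\dots,(k,p)$ with $p\equiv i\pmod 4$. These trees are disjoint, and each meets $C$ exactly in its four leaves. Hence the graph $F=C\cup T_1\cup\dots\cup T_4$ has $v-e=4(1-4)=-12$.

We count the facial walks of $F$. Direct $C$ by increasing position, and orient the surface so that the trees leave $C$ on the left. One facial walk runs backward around the whole of $C$. Any other facial walk $W$ therefore uses edges of $C$ only in the forward direction. It uses at least one of them: since $F$ has minimum degree at least $2$, the walk never turns straight back, so it cannot stay in a tree.

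Each edge of $C$ on $W$ increases the position by $1$ modulo $4$. Each excursion of $W$ into a tree returns to $C$ at the same position modulo $4$. Since $W$ is closed, it uses at least four of the sixteen forward edges of $C$. So $F$ has at most $1+16/4=5$ facial walks, and
\[
v-e+f\le -12+5=-7<\chi(M_4),
\]
contrary to~\eqref{eq_euler}.
\end{proof}

\paragraph{A graph of genus exactly $5$.}
Delete the chords of $L$ one at a time. The genus starts at $5$ or more and ends at $0$. It drops by at most $1$ in each step, since an edge can always be put back on a new handle. So one of the graphs in this sequence has genus exactly $5$, and it inherits the drawing from Claim~\ref{claim_drawing}. This proves Theorem~\ref{theorem_genus4}. \qed

%------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{theorem_genus3}}

Let $L'$ be $L$ without the chords $c_{4,1}$ and $c_{4,3}$.

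\paragraph{The graph $L'$ has an independently even drawing on $M_3$.}
Delete the two corresponding rows and columns of $A$, and keep the names of the remaining rows. By~\eqref{eq_rows}, the row space is spanned by eight vectors: $s$, $r_{4,2}$, and $r_{i,1},r_{i,2}$ for $i\le 3$. Moreover, the three rows
\begin{align*}
r_{1,1}&=(001\ \ 111\ \ 111\ \ 1),\\
r_{2,2}&=(110\ \ 000\ \ 011\ \ 1),\\
r_{3,3}&=(111\ \ 111\ \ 100\ \ 0)
\end{align*}
add up to zero. Since $r_{3,3}=s+r_{3,1}+r_{3,2}$, this is a nontrivial relation among the eight vectors. The rank is thus at most $7$, and Lemma~\ref{lemma_rank} applies with $g=3$.

\paragraph{The graph $L'$ has no embedding on $M_3$.}
The proof of Claim~\ref{claim_ring} does not involve the chords, so it applies to $L'$. Repeat the proof of Claim~\ref{claim_no_embedding} with $T_4$ consisting only of $c_{4,2}$ and the two paths at positions $4$ and $12$. Now $v-e=3(1-4)+(1-2)=-10$. The count of facial walks is unchanged, so $v-e+f\le -5<\chi(M_3)$, contrary to~\eqref{eq_euler}.

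Deleting chords as before, we obtain a subgraph of $L'$ of genus exactly $4$. \qed

%==============================================================================
\section{Consequences}
\label{section_consequences}

Fulek and Kyn\v{c}l~\cite{FK19_genus4} showed that the ratio of the genus to the $\mathbb{Z}_2$-genus can be at least $5/4$. Using more stars of chords, we get a lower bound tending to $3/2$, together with a counterexample on every orientable surface of higher genus.

\begin{corollary}
\label{corollary_ratio}
For every $m\ge 4$, some graph has $\mathbb{Z}_2$-genus at most $m$ and genus at least $3(m-1)/2>m$.
\end{corollary}

\begin{proof}
Take rings $C_0,\dots,C_{2m}$ of length $4m$, joined by spokes as before. Add chords $c_{i,a}$ from $(0,i)$ to $(0,i+ma)$ for $1\le i\le m$ and $1\le a\le 3$. The matrix $A$ now has $m\times m$ blocks, and~\eqref{eq_rows} gives $\rank A\le 2m+1$. By Lemma~\ref{lemma_rank}, the $\mathbb{Z}_2$-genus is at most $m$.

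Suppose that the graph is embedded on $M_g$; we may assume that $g<2m$. Then $2-2g+4m>2$, so the proof of Claim~\ref{claim_ring} gives a ring with all its spokes on one side. The proof of Claim~\ref{claim_no_embedding}, with $m$ trees and positions taken modulo $m$, gives $v-e=-3m$ and $f\le 1+4m/m=5$. By~\eqref{eq_euler}, we have $2-2g\le 5-3m$, as required.
\end{proof}

%==============================================================================
\section{Related questions and open problems}
\label{section_questions}

The strong Hanani--Tutte theorem holds on $M_0$ and $M_1$~\cite{FPS21}, and by Theorem~\ref{theorem_genus3} and Corollary~\ref{corollary_ratio} it fails on $M_g$ for all $g\ge 3$. One orientable surface is left.

\begin{problem}
Does every graph with an independently even drawing on $M_2$ embed on $M_2$?
\end{problem}

We have not tried to optimize the constant in Corollary~\ref{corollary_ratio}.

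\begin{problem}
Is the genus of a graph at most a constant multiple of its $\mathbb{Z}_2$-genus? If so, what is the best constant?
\end{problem}

Our face count depends on orientability. It does not settle the conjecture of Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} that a graph with an independently even drawing on a surface of Euler genus $g$ embeds on some surface of Euler genus at most $g$.

%==============================================================================
\end{document}
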